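\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of optimality in the G-N inequality]{A short proof of optimality in the Gagliardo--Nirenberg inequality for rearrangement invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Gagliardo--Nirenberg inequality
\[
\|\nabla^j u\|_{B}\lesssim\|\nabla^k u\|_Y^{j/k}\|u\|_Z^{1-j/k}
\]
for rearrangement invariant Banach function spaces forces $B$ to contain the Calder\'on--Lozanovskii space $Y^{j/k}Z^{1-j/k}$. This statement contains the optimality theorem of Le\'snik, Roskovec and Soudsk\'y, and in this generality it is due to Hu, Li, Yang and Yuan. We test the inequality on one complex wave and use only the Leibniz rule and the defining properties of the spaces. The consequences for Lorentz and Orlicz spaces are included.
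\end{abstract}
\maketitle

\section{Introduction}

The Gagliardo--Nirenberg inequality controls an intermediate derivative of a function on $\R^d$ by the function and a higher derivative. We consider it in the form
\begin{equation}\label{GN}
\|\nabla^j u\|_{B}\leq C\|\nabla^k u\|_Y^{\theta}\|u\|_Z^{1-\theta},\qquad 1\leq j<k,\quad \theta=j/k,
\end{equation}
where $B,Y,Z$ are function spaces. It goes back to Landau \cite{Lan}, who treated the supremum norm in one variable. In 1959 Gagliardo \cite{Ga} and Nirenberg \cite{Ni} established it for Lebesgue spaces. The pointwise estimates of Ka{\l}amajska \cite{Kal} and of Maz$'$ya and Shaposhnikova \cite{MS} later opened the way to finer scales, and Fiorenza, Formica, Roskovec and Soudsk\'y \cite{FFRS} applied them to rearrangement invariant spaces.

Le\'snik, Roskovec and Soudsk\'y \cite{LRS1} proved \eqref{GN} with the Calder\'on--Lozanovskii space $Y^{\theta}Z^{1-\theta}$ in place of $B$, under a condition on the Boyd indices which they removed in \cite{LRS2}. The main theorem of \cite{LRS1} goes in the opposite direction. It shows that for $j=1$, $k=2$ this target cannot be improved, provided that suitable inclusions hold between $Z$ and $Y$. The proof starts from a factorization lemma and a piecewise quadratic profile. It then builds separate test functions for the two parts of the theorem, first on the line and afterwards in $\R^d$, and compares rearrangements by means of dilation operators.

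Recently Hu, Li, Yang and Yuan \cite[Theorem 4.1]{HLYY} removed the inclusion assumptions and covered all $1\leq j<k$. They reduce the problem to simple functions, test the inequality on sums of localized bumps placed far apart, and estimate the norms by rearrangement invariance. Their construction also applies to fractional inequalities, which we do not consider.

The purpose of this note is a simpler proof. We keep the reduction to simple functions, but replace the families of bumps by the single function
\[
u_N=\zeta\, h\, e^{iN\lambda x_1},\qquad \lambda=(g/h)^{1/k},
\]
where $g\in Y$ and $h\in Z$ are step functions and $\zeta$ is a cut-off. The modulus of a complex wave does not oscillate. Thus $|u_N|=\zeta h$, while $N^{-j}|\nabla^j u_N|$ and $N^{-k}|\nabla^k u_N|$ converge \emph{uniformly} to $\zeta g^\theta h^{1-\theta}$ and $\zeta g$. The powers of $N$ cancel in \eqref{GN}, and the limit is the required embedding. There are no bumps to count or to separate, no distribution function of a test function to estimate, and no dilation operators.

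Several ingredients are borrowed. The choice of amplitude $h$ and frequency $(g/h)^{1/2}$ is already behind the construction in \cite{LRS1}, where a cancelling scale parameter also appears. Simple or step functions are used both there and in \cite{HLYY}. Testing on $\zeta e^{iNx\cdot\xi}$ is the classical way to read off the principal symbol of a differential operator, and high-frequency tests are a standard source of necessary conditions on Gagliardo--Nirenberg exponents (see, for example, \cite{Chen}). Our contribution is to combine them, letting the frequency of the complex wave depend on the position.

\section{Results}

We abbreviate ``rearrangement invariant Banach function space'' to ``r.i.B.f.\ space''. The following is the main theorem of \cite{LRS1}, where it is Theorem 2.2.

\begin{Theorem}[Le\'snik, Roskovec, Soudsk\'y]\label{LRS}
Let $B,Y,Z$ be r.i.B.f.\ spaces and put $X=Y^{1/2}Z^{1/2}$. Suppose that \eqref{GN} with $j=1$, $k=2$ is valid for every $u\in W^{2,1}_{\loc}(\R^d)\cap Z$. Then
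\begin{enumerate}[\upshape(i)]
\item $Z\cap L^{\infty}\subset Y\cap L^{\infty}$ implies $X\cap L^{\infty}\subset B\cap L^{\infty}$;
\item $Z\cap L^{1}\subset Y\cap L^{1}$ implies $X\cap L^{1}\subset B\cap L^{1}$.
\end{enumerate}
\end{Theorem}

Our argument never uses the inclusions and works for all orders at once. We therefore prove the stronger embedding of \cite{HLYY}, with an explicit constant.

\begin{Theorem}[Optimality of the Calder\'on--Lozanovskii space]\label{main}
Let $B,Y,Z$ be r.i.B.f.\ spaces, $1\leq j<k$ and $\theta=j/k$. Suppose that \eqref{GN} is valid for every real-valued $u\in C_c^\infty(\R^d)$. Then
\begin{equation}\label{product}
\|g^\theta h^{1-\theta}\|_B\leq 2C\|g\|_Y^\theta\|h\|_Z^{1-\theta}
\end{equation}
for all $0\leq g\in Y$ and $0\leq h\in Z$. Consequently $Y^\theta Z^{1-\theta}\subset B$, and the norm of this embedding is at most $2C$.
\end{Theorem}

Specializing $g$ and $h$ gives the optimality statements for the two classical scales, without the restrictions in \cite[Corollaries 2.5 and 2.7]{LRS1}.

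\begin{Corollary}\label{Lorentz}
Let $1<P,Q,R<\infty$ and $1\leq p,q,r\leq\infty$. If \eqref{GN} holds on $C_c^\infty(\R^d)$ with $B=L^{P,p}$, $Y=L^{Q,q}$ and $Z=L^{R,r}$, then
\[
\frac1P=\frac{\theta}{Q}+\frac{1-\theta}{R}\qquad\text{and}\qquad \frac1p\leq\frac{\theta}{q}+\frac{1-\theta}{r}.
\]
\end{Corollary}

In particular, the answer to \cite[Question 2.6]{LRS1} is negative. That question was settled in \cite{HLYY}.

\begin{Corollary}\label{Orlicz}
Let $\varphi,\varphi_1,\varphi_2$ be Young functions with $\varphi^{-1}\approx(\varphi_1^{-1})^\theta(\varphi_2^{-1})^{1-\theta}$. If \eqref{GN} holds on $C_c^\infty(\R^d)$ with $Y=L^{\varphi_1}$, $Z=L^{\varphi_2}$ and an r.i.B.f.\ space $B$, then $L^\varphi\subset B$.
\end{Corollary}

\section{Preliminaries}

The notation $F\lesssim G$ means that $F\leq cG$ with $c$ independent of the variable quantities, and $F\approx G$ means that $F\lesssim G\lesssim F$.

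\subsection{Function spaces}
A \emph{Banach function space} (B.f.\ space) over $(0,\infty)$ or $\R^d$ is a Banach space $W$ of measurable functions with the properties below. We put $\|f\|_W=\infty$ for $f\notin W$.
\begin{itemize}
\item \emph{Ideal property}: $|f|\leq|g|$ a.e.\ implies $\|f\|_W\leq\|g\|_W$.
\item \emph{Fatou property}: $0\leq f_n\uparrow f$ a.e.\ implies $\|f_n\|_W\uparrow\|f\|_W$.
\item $\chi_E\in W$ for every bounded measurable set $E$.
\end{itemize}
The space is \emph{rearrangement invariant} if $\|f\|_W$ depends only on the distribution function of $|f|$. For a nonzero rearrangement invariant space the third property is automatic, since a bounded set splits into finitely many sets of arbitrarily small measure.

As in \cite{LRS1}, r.i.B.f.\ spaces are given over $(0,\infty)$. For $f$ on $\R^d$ we set $\|f\|_W=\|f^*\|_W$, where $f^*$ is the non-increasing rearrangement of $|f|$. This defines a B.f.\ space over $\R^d$ \cite[Chapter 2, Theorem 4.9]{BS}. The norm of a complex-valued function is the norm of its modulus.

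The Lorentz space $L^{P,p}$ is given by the functional
\[
\|f\|_{P,p}=\|t^{1/P}f^*(t)\|_{L^p((0,\infty),\,dt/t)},
\]
which is equivalent to an r.i.B.f.\ norm for $1<P<\infty$ and $1\leq p\leq\infty$ \cite[Chapter 4]{BS}. A \emph{Young function} is a convex increasing bijection $\varphi$ of $[0,\infty)$. The Orlicz space $L^\varphi$, with the Luxemburg norm, consists of those $f$ for which $\varphi(|f|/c)$ is integrable for some $c>0$.

\subsection{Derivatives}
We write $|\nabla^l u|=\sum_{|\alpha|=l}|\partial^\alpha u|$, and $\|\nabla^l u\|_W$ stands for the norm of this function. The first coordinate vector is denoted by $e_1$.

\subsection{Calder\'on--Lozanovskii construction}
The space $Y^\theta Z^{1-\theta}$ consists of all $f$ such that $|f|\leq g^\theta h^{1-\theta}$ for some $0\leq g\in Y$ and $0\leq h\in Z$. The norm of $f$ is the infimum of $\max\{\|g\|_Y,\|h\|_Z\}$ over such pairs.

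\section{Optimality}

We first prove \eqref{product} for step functions.

\begin{Lemma}\label{step}
Let $B,Y,Z$ be B.f.\ spaces over $\R^d$ such that \eqref{GN} holds for all real-valued $u\in C_c^\infty(\R^d)$. Let $\Omega$ be a finite union of disjoint open cubes. Then \eqref{product} holds whenever $g$ and $h$ are positive constants on each of these cubes and vanish outside $\Omega$.
\end{Lemma}

\begin{proof}
Applying \eqref{GN} to the real and imaginary parts and adding, we see that it holds for complex-valued $u\in C_c^\infty(\R^d)$ with the constant $2C$. Fix $\zeta\in C_c^\infty(\Omega)$ with $0\leq\zeta\leq1$, and for $N\geq1$ put
\[
\lambda=(g/h)^{1/k},\qquad u_N=\zeta\,h\,e^{iN\lambda x_1}\qquad\text{on }\Omega,
\]
both extended by zero. Since $h$ and $\lambda$ are constant on each cube, $u_N\in C_c^\infty(\Omega)$, and the Leibniz rule gives
\[
\partial^\alpha u_N=h\,e^{iN\lambda x_1}\sum_{s=0}^{\alpha_1}\binom{\alpha_1}{s}(iN\lambda)^s\,\partial^{\alpha-se_1}\zeta .
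\]
Among the derivatives of order $l$, the power $N^l$ occurs only for $\alpha=le_1$ and $s=l$. Hence, with $K$ independent of $N$,
\[
\Bigl|N^{-l}|\nabla^l u_N|-\zeta h\lambda^l\Bigr|\leq\frac KN\,\chi_\Omega\qquad(l=j,k).
\]
Here $h\lambda^j=g^\theta h^{1-\theta}$ and $h\lambda^k=g$. As $\chi_\Omega$ belongs to $B$ and to $Y$, letting $N\to\infty$ we get
\[
N^{-j}\|\nabla^j u_N\|_B\to\|\zeta g^\theta h^{1-\theta}\|_B,\qquad N^{-k}\|\nabla^k u_N\|_Y\to\|\zeta g\|_Y .
\]
Moreover $|u_N|\leq h$. Dividing the inequality for $u_N$ by $N^j=(N^k)^\theta$ and passing to the limit, we obtain
\[
\|\zeta g^\theta h^{1-\theta}\|_B\leq 2C\|g\|_Y^\theta\|h\|_Z^{1-\theta}.
\]
Now let $\zeta\uparrow\chi_\Omega$ along a sequence and use the Fatou property of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The functions $g$ and $h$ are increasing limits of nonnegative simple functions with bounded supports. By the Fatou property we may assume that they are themselves such functions. Replacing both by zero where $gh=0$ leaves the left side of \eqref{product} unchanged and does not increase the right side. So we may take
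\[
g=\sum_{m=1}^M a_m\chi_{E_m},\qquad h=\sum_{m=1}^M b_m\chi_{E_m},
\]
with $a_m,b_m>0$ and disjoint sets $E_m$ of finite positive measure. By rearrangement invariance, none of the three norms in \eqref{product} changes if the $E_m$ are replaced by disjoint open cubes in $\R^d$ of the same measures. Lemma \ref{step} then gives \eqref{product}.

Finally, if $|f|\leq g^\theta h^{1-\theta}$, then \eqref{product} yields $\|f\|_B\leq2C\max\{\|g\|_Y,\|h\|_Z\}$. Taking the infimum gives the embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LRS}]
Since $C_c^\infty(\R^d)\subset W^{2,1}_{\loc}(\R^d)\cap Z$, Theorem \ref{main} gives $X\subset B$. Intersect both sides with $L^\infty$ for (i) and with $L^1$ for (ii).
\end{proof}

\begin{Remark}
In \cite{LRS1} a whole period of the profile has to fit into each cell, which requires $(g/h)^{1/2}\geq1$. The inclusions in Theorem \ref{LRS} serve to arrange this. In Lemma \ref{step} the frequency is $N\lambda$, so the size of $\lambda$ is irrelevant.
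\end{Remark}

\begin{Remark}
Lemma \ref{step} does not use rearrangement invariance. As a result, \eqref{GN} implies \eqref{product} also for arbitrary B.f.\ spaces over $\R^d$, provided that dominated convergence holds in $Y$ and $Z$. This covers weighted Lebesgue spaces with finite exponents and positive locally integrable weights.

Indeed, by the Fatou property we may assume that $g$ and $h$ are bounded with bounded supports. Their averages $g_n,h_n$ over the dyadic cubes of side $2^{-n}$ converge to them a.e., hence in $Y$ and $Z$ by domination. After discarding the cubes on which $g_nh_n=0$, the lemma gives \eqref{product} for $g_n,h_n$. It remains to note that $\|g^\theta h^{1-\theta}\|_B\leq\liminf_n\|g_n^\theta h_n^{1-\theta}\|_B$ by the Fatou property.
\end{Remark}

We finish with the two corollaries.

\begin{proof}[Proof of Corollary \ref{Lorentz}]
Taking $g=h=\chi_{(0,T)}$ in \eqref{product} gives $T^{1/P}\lesssim T^{\theta/Q+(1-\theta)/R}$ for all $T>0$, which proves the first relation. Next, for $T\geq2$ let $f(t)=\min\{1,1/t\}\chi_{(0,T)}(t)$, $g=f^{1/Q}$ and $h=f^{1/R}$. Then $g^\theta h^{1-\theta}=f^{1/P}$. Direct computation gives $\|f^{1/P}\|_{P,p}\approx(\log T)^{1/p}$, and likewise for $g$ and $h$. So \eqref{product} becomes
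\[
(\log T)^{1/p}\lesssim(\log T)^{\theta/q+(1-\theta)/r},
\]
and the second relation follows as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Orlicz}]
Given $f\in L^\varphi$, choose $c>0$ such that $w=\varphi(|f|/c)$ is integrable. Then $g=\varphi_1^{-1}(w)\in L^{\varphi_1}$, $h=\varphi_2^{-1}(w)\in L^{\varphi_2}$ and $|f|=c\,\varphi^{-1}(w)\lesssim g^\theta h^{1-\theta}$. Hence $f\in B$ by \eqref{product}.
\end{proof}

\end{document}
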